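\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{tcolorbox}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corl}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{exmp}[theo]{Example}
\newtheorem{remk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Iso}{\mathsf{Iso}}
\newcommand{\Vis}{\mathsf{Vis}}
\newcommand{\Free}{\mathsf{Free}}
\newcommand{\rad}{\mathsf{rad}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\emphd}[1]{\textbf{\textsf{#1}}}
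\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Universal flows with minimal subdynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a countably infinite group. Bernshteyn and Frisch proved that, given countably many infinite sets $S\subseteq\G$, there is a free $\G$-flow in which all the partial orbits $S\cdot x$ are dense. We strengthen their theorem in two directions. First, for any sequence $(F_n)$ of finite subsets of $\G$, we construct a free Cantor flow in which each nonempty open set $U$ is $F_n$-syndetic as soon as $|F_n|\geq C_U\log n$. The rate $\log n$ is optimal for every $\G$. It follows that countability of the family can be relaxed to Hausdorff dimension zero, but not to any positive bound on the dimension. Second, if $|F_n|/\log n\to\infty$, which covers the setting of Bernshteyn and Frisch, then a single such flow is a model of every free Borel action of $\G$ with respect to every Borel probability measure. The proof replaces the asymptotic separation index by a redundancy argument: each requirement is served by two marker sets, which are never both damaged at the same place.
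\end{abstract}

\maketitle

\section{Introduction}

\subsection{Existence of universal flows with minimal subdynamics}

We fix a countably infinite group $\G$ with identity $\e$. A \emphd{$\G$-flow} is a continuous action of $\G$ on a nonempty compact Hausdorff space $X$. It is \emphd{free} if all stabilizers are trivial, and it is \emphd{$S$-minimal}, where $S\subseteq \G$, if $S\cdot x$ is dense for all $x\in X$. Frisch, Seward, and Zucker \cite{FSZ} asked which families of subgroups can act minimally on a common free flow, and showed that all countable families of infinite normal subgroups can. Bernshteyn and Frisch \cite{BF} extended this to countable families of arbitrary infinite \emph{subsets}.

Their main theorem is phrased in terms of finite sets. Given a finite set $F\subset\G$, call $U\subseteq X$ \emphd{$F$-syndetic} if $F^{-1}\cdot U=X$. Given a family $\F$ of finite sets, call $X$ \emphd{$\F$-minimal} if each nonempty open set is $F$-syndetic for some $F\in\F$. By compactness, $S$-minimality is the case where $\F$ consists of the finite subsets of $S$. A family is \emphd{unbounded} if it has arbitrarily large members.

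\begin{theo}[Bernshteyn--Frisch {\cite[Thm.~1.10]{BF}}]\label{theo:BF}
For any countably many unbounded families $\F_i$ of finite subsets of $\G$, some free $\G$-flow is $\F_i$-minimal for all $i$.
\end{theo}

We address two questions raised by this result.
\begin{tcolorbox}[colback=black!5,boxrule=0pt,sharp corners]
How many finite sets can be made to witness the syndeticity of each open set? Which measure-theoretic systems can live on a flow with prescribed minimal subdynamics?
\end{tcolorbox}

\begin{defn}[Models]
A \emphd{free measured action} $(Z,\nu)$ is a free Borel action of $\G$ on a standard Borel space $Z$ together with an arbitrary Borel probability measure $\nu$. A flow $X$ \emphd{models} $(Z,\nu)$ if some invariant conull Borel subset of $Z$ admits an injective equivariant Borel map to $X$. If $X$ models every free measured action, we call it \emphd{measure-universal}.
\end{defn}

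For ordinary minimality, the second question has a substantial history. Weiss \cite{Weiss} constructed a minimal flow modeling all free measure-preserving actions. Elek \cite{Elek} made such a flow free, and Zucker \cite{Zucker} found a shorter construction. Recently, Hartman and Zimhoni \cite{HZ} showed that each free nonsingular action has a minimal model, and that all free stationary actions for a given random walk have a common one. These results do not prescribe the behavior of subgroups or subsets of $\G$, while Theorem~\ref{theo:BF} gives no information about measures.

Our main result answers both questions. By the \emphd{Bernoulli shift} we mean the free part of the shift action on $[0,1]^\G$, with the product Lebesgue measure. Shifts are always given by $(g\cdot x)(h)=x(hg)$.

\begin{tcolorbox}
\begin{theo}\label{theo:main}
Let $(F_n)_{n\geq2}$ be any sequence of finite subsets of $\G$. There is a free $\G$-flow $X$ on the Cantor space with the following properties.
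\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:synd} For each nonempty open set $U\subseteq X$ there is $C>0$ such that $U$ is $F_n$-syndetic whenever $|F_n|\geq C\log n$.
\item\label{it:bern} $X$ models the Bernoulli shift. In particular, $X$ has an invariant probability measure.
\item\label{it:univ} If $|F_n|/\log n\to\infty$, then $X$ is measure-universal.
\end{enumerate}
\end{theo}
\end{tcolorbox}

Call a family of finite sets \emphd{thin} if the number of its members of size $k$ is finite for each $k$ and at most $e^{o(k)}$ as $k\to\infty$.

\begin{tcolorbox}
\begin{corl}\label{corl:thin}
For any countably many thin families $\F_i$, there is a free measure-universal Cantor flow in which, for each $i$, every nonempty open set is $F$-syndetic for all but finitely many $F\in\F_i$.
\end{corl}
\end{tcolorbox}

Every unbounded family has an infinite thin subfamily, so Corollary~\ref{corl:thin} contains Theorem~\ref{theo:BF}. It shows, for instance, that every free measure-preserving action of a torsion-free group has a Cantor model on which each non-identity element acts minimally. No ergodicity assumption is needed.

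If we give up the statements about measures, we can pass to a subshift, exactly as in \cite{BF}.

\begin{corl}\label{corl:subshift}
For every sequence $(F_n)_{n\geq 2}$, some free subflow of $2^\G$ satisfies Theorem~\ref{theo:main}\ref{it:synd}.
\end{corl}

\subsection{Uncountable families and optimality}

Give $\G^\N$ the metric in which two sequences whose longest common prefix has length $i$ are at distance $e^{-i}$. For an injective sequence $S\in\G^\N$, the term ``$S$-minimal'' refers to the range of $S$.

\begin{tcolorbox}
\begin{theo}\label{theo:dim}
Let $\mathcal S\subseteq\G^\N$ be a set of injective sequences, and suppose that $\mathcal S$ has Hausdorff dimension zero. Then some free Cantor flow, and also some free subflow of $2^\G$, is $S$-minimal for all $S\in\mathcal S$. If $\mathcal S$ is moreover $\sigma$-compact, then the Cantor flow can be taken measure-universal.
\end{theo}
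\end{tcolorbox}

\begin{exmp}
Let $\G=\Z$. For $i\geq1$, consider the sets $\{\lfloor an^c\rfloor:1\leq n\leq N\}$ with $a\in[1/i,i]$, $c\in[1,i]$, and $N\geq1$. Such a set has at least $N/i$ elements. Given $N$, it is determined by the position of the point $(\log a,c)$ relative to polynomially many lines. Hence these sets form a thin family for each $i$. By Corollary~\ref{corl:thin}, there is a measure-universal homeomorphism $T$ of the Cantor space such that $\{T^{\lfloor an^c\rfloor}x:n\geq1\}$ is dense for all real $a>0$ and $c\geq1$ and all points $x$.
\end{exmp}

The quantitative hypotheses in these results are sharp.

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:sizes} Let $(k_n)_{n\geq 2}$ be nondecreasing positive integers with $\liminf k_n/\log n<\infty$. There are sets $F_n\subset\G$ with $|F_n|=k_n$ such that any flow in which each nonempty open set is $F_n$-syndetic for all but finitely many $n$ is finite.
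\item\label{it:posdim} For each $\eps>0$, there is a compact set $\mathcal S\subseteq\G^\N$ of injective sequences, of Hausdorff dimension at most $\eps$, such that no free flow is $S$-minimal for all $S\in\mathcal S$.
\item\label{it:odom} For $\G=\Z$, there is a sequence $(F_n)$ such that no flow satisfying Theorem~\ref{theo:main}\ref{it:synd} models the dyadic odometer with its Haar measure.
\end{enumerate}
\end{prop}

Thus, for no group $\G$ can $\log n$ be replaced by a function that is $o(\log n)$, and the growth hypothesis in Theorem~\ref{theo:main}\ref{it:univ} cannot be dropped.

\begin{remk}
In general, discarding a null set is also necessary. Let $\mathbb F_2=\langle a,b\rangle$. By a theorem of Marks \cite[Thm.~1.6]{Marks}, in the form quoted in \cite[Rem.~2.16]{BF}, every Borel subset of the free part of $2^{\mathbb F_2}$ contains an $\langle a\rangle$-orbit or misses a $\langle b\rangle$-orbit. A free flow has a nonempty open set $U$ disjoint from $a\cdot U$. Pulling $U$ back, we see that the free part of $2^{\mathbb F_2}$ has no equivariant Borel map to a free $\langle b\rangle$-minimal flow.
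\end{remk}

\subsection{Applications to subgroups, disjointness, and complete sections}

The next three statements strengthen, respectively, Corollary~1.5, the disjointness conclusion of Theorem~1.15, and (along sequences) Theorem~1.20 of \cite{BF}.

\begin{corl}\label{corl:subgroups}
Let $\Lambda_0,\Lambda_1,\ldots$ be subgroups of $\G$ such that the finite subgroups of each $\Lambda_i$ form a thin family. Suppose all but countably many infinite locally finite subgroups of $\G$ have infinite intersection with some $\Lambda_i$. Then there is a free measure-universal Cantor flow on which every infinite subgroup of $\G$ acts minimally.
\end{corl}

This applies, for example, to $\mathbb F_2\times(\mathbb Q/\Z)$, which has continuum many locally finite subgroups. We do not solve the problem, posed in \cite[Rem.~1.6]{BF}, of characterizing all groups with a free flow on which every infinite subgroup acts minimally.

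Two flows are \emphd{disjoint} if their product has no proper subflow projecting onto both factors. A point is \emphd{wandering} if some neighborhood $U$ of it meets $g\cdot U$ for only finitely many $g\in\G$.

\begin{corl}\label{corl:disjoint}
Given countably many metrizable flows without wandering points, there is a free minimal measure-universal Cantor flow disjoint from all of them.
\end{corl}

Write $\Free(X)$ for the set of points of $X$ with trivial stabilizer. A \emphd{complete section} is a set that meets every orbit.

\begin{corl}\label{corl:sections}
If $|F_n|/\log n\to\infty$ and $T\subseteq\Free(2^\G)$ is a Borel complete section, then for some $N$ the set $\bigcap_{n\geq N}F_n\cdot T$ contains an orbit.
\end{corl}

\subsection{What goes into the proof of Theorem~\ref{theo:main}}

\subsubsection*{Pasting patterns at markers}
As in the constructions of minimal models in \cite{Weiss,Elek,Zucker,HZ}, we copy larger and larger patterns onto sparser and sparser sets of markers. From these papers we also take the idea of storing each bit of the modeled action infinitely often and recovering it by the Borel--Cantelli lemma. As in \cite{BF}, the markers come from the Lov\'asz Local Lemma, and the pasting maps are composed with one another. Our tiles are nested in the manner of the \emph{toasts} of descriptive combinatorics; see \cite{GJKS}.

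\subsubsection*{The logarithmic threshold}
The condition $|F_n|\geq C\log n$ appears in Bernshteyn's ergodic theorems for the Bernoulli shift \cite{BerErg}. There, a single measurable function is perturbed so that its averages over all the sets $F_n$ are close to its integral. We have to control all open sets of one flow at the same time.

\subsubsection*{Main innovations}
Pasting a pattern damages the earlier marker sets along its boundary, and a translate of $F_n$ may lie entirely in the damaged zone. In \cite{BF} this is overcome by solving the Local Lemma instance again, continuously, over a space of finite asymptotic separation index. We do not repair the damage. Instead, each $F_n$ is served by two marker sets, and these are overwritten along \emph{different} boundaries, so that one of them always survives almost intact. The device is reminiscent of the two-colored covers in the definition of asymptotic dimension one, but it requires no hypothesis on the group or the action. Consequently, the marker sets may be arbitrary solutions of their constraints, and in particular they may be read off a given measured action. A second use of the same device produces exact measurable marker sets from approximate ones.

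\section{Outline of the proof of Theorem~\ref{theo:main}}

\subsection{Conventions}

Fix a symmetric subadditive function $\|\cdot\|\colon\G\to\N$ that vanishes only at $\e$ and has finite balls $B_r=\{g:\|g\|\leq r\}$. For instance, take the word length in which the $i$-th element of $\G$ is a generator of weight $i$. The metric $d(g,h)=\|gh^{-1}\|$ is right-invariant, and the $r$-neighborhood of $W\subseteq\G$ is $B_rW$. Each orbit of a free action carries the corresponding metric $d(g\cdot z,z)=\|g\|$.

Until the end of \S\ref{sec:finish}, we fix the sequence $(F_n)_{n\geq 2}$ and write
\[
f_n=|F_n|,\qquad \kappa_n=f_n/\log n .
\]
We may assume that $\kappa_n\geq1$ for all $n$, by replacing each offending $F_n$ with a set of size $n$. We may also assume that $\sup_n\kappa_n=\infty$. Indeed, otherwise parts \ref{it:synd} and \ref{it:univ} are vacuous, and we can replace the whole sequence. Now only finitely many $n$ satisfy $f_n\leq t$ for a given $t$, and we let $\rad(t)$ be the least $r\in\N$ such that $F_n\subseteq B_r$ for all these $n$.

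\subsection{Marker sets}

We identify subsets of $\G$ with points of $2^\G$. For $y\subseteq\G$, let
\[
\Iso_s(y)=\{a\in y: B_sa\cap y=\{a\}\}
\]
be the set of its \emphd{$s$-isolated} points. Distinct $s$-isolated points are at distance greater than $s$. For a subset $E$ of a $\G$-set $Z$ and $z\in Z$, let $\Vis(z,E)=\{g\in\G:g\cdot z\in E\}$. The map $z\mapsto\Vis(z,E)\in2^\G$ is equivariant.

\begin{defn}[Marker sets]
Let $I\subseteq\{2,3,\ldots\}$. A set $y\subseteq\G$ is a \emphd{marker set for $I$} with parameters $(r,s,\theta,\alpha,C)$ if, for all $n\in I$ and $g\in\G$,
\begin{enumerate}
\item[(U)] $|y\cap B_rF_ng|\leq4+\theta f_n$, and
\item[(L)] if $\kappa_n\geq C$, then $|\Iso_s(y)\cap bF_ng|\geq\alpha f_n$ for every $b\in B_r$.
\end{enumerate}
\end{defn}

These conditions define a closed shift-invariant subset of $2^\G$. The only probabilistic input to the construction is the following.

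\begin{lemma}\label{lemma:markers}
For all $r,s\in\N$ and $\theta>0$ there are $\alpha,C>0$ with the following property. Let $(Z,\nu)$ be a free measured action and $I\subseteq\{2,3,\ldots\}$. Assume that $I$ is finite or that $(Z,\nu)$ is the Bernoulli shift. Then there is a Borel set $E\subseteq Z$ such that $\nu(B_r\cdot E)\leq\theta|B_r|$ and, for almost every $z$, $\Vis(z,E)$ is a marker set for $I$ with parameters $(r,s,\theta,\alpha,C)$.
\end{lemma}

\subsection{Tracks, tiles, and a road map}

Our configurations have infinitely many \emph{tracks}, each carrying a marker set and one unconstrained bit per site. At every isolated marker of track $m$, we overwrite each track $k<m$ with a fixed pattern on a finite set $D_{m,k}$, where $D_{m,1}\subset D_{m,2}\subset\cdots\subset D_{m,m-1}$. Every pattern of the limit flow eventually appears in all these \emph{tiles}. It therefore suffices to show that enough markers survive.

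Suppose $F_n$ is served by tracks $l$ and $l+1$. Tiles that are small compared to $F_n$ cover a negligible part of it, by (U). Among the remaining tiles, at most one has its boundary near $F_n$. If that tile overwrites a noticeable part of $F_n$ in track $l$, then it overwrites all of $F_n$ in track $l+1$, where the new pattern is again a piece of a marker set. Either way, (L) provides a marker in one of the two tracks.

Lemma~\ref{lemma:markers} is proved in \S\ref{sec:markers}. The tiles are constructed in \S\ref{sec:tiles}, the survival of markers is verified in \S\ref{sec:survive}, and Theorem~\ref{theo:main} is deduced in \S\ref{sec:finish}. The other statements from the introduction are proved in \S\S\ref{sec:families}--\ref{sec:sharp}.

\section{Proof of Lemma~\ref{lemma:markers}: Measurable marker sets}\label{sec:markers}

\subsection{The Bernoulli shift}

A \emphd{factor of i.i.d.}\ is a measurable equivariant map defined almost everywhere on the Bernoulli shift. A \emphd{pattern} is a map $\varphi$ from a nonempty finite subset of $\G$ to $q=\{0,\ldots,q-1\}$, and $|\varphi|$ denotes the size of its domain. We use the following measurable form of the Lov\'asz Local Lemma.

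\begin{theo}[Bernshteyn {\cite[Cor.~6.7]{BerMeas}}; see also {\cite[Thm.~4.6]{BerLarge}}]\label{theo:LLL}
Let $\Phi$ be a shift-invariant set of patterns. Suppose there is $w\colon\Phi\to[0,1)$ such that, for all $\varphi\in\Phi$,
\[
q^{-|\varphi|}\leq w(\varphi)\prod_{\psi\in\Phi\,:\,\dom(\psi)\cap\dom(\varphi)\neq\varnothing}(1-w(\psi)).
\]
Then some $q^\G$-valued factor of i.i.d.\ almost surely extends no pattern in $\Phi$.
\end{theo}

Give $q^\G$ the uniform product measure. Let $\mathcal E_i$ be countably many events, where $\mathcal E_i$ is determined by a nonempty set of at most $v_i$ coordinates. Suppose that for some $0<\eta\leq1/2$,
\begin{equation}\label{eq:LLL}
\sum_i v_i\,e^{2\eta v_i}\,\P[\mathcal E_i]\leq\eta .
\end{equation}
Then some factor of i.i.d.\ almost surely avoids all shifts of all the events $\mathcal E_i$. To see this, let $\Phi$ consist of the shifts of the patterns that make up these events, and put $w(\varphi)=q^{-|\varphi|}e^{2\eta|\varphi|}$. The patterns whose domain contains a given site have total weight at most $\eta$. Since $1-x\geq e^{-2x}$ on $[0,1/2]$, the product in Theorem~\ref{theo:LLL} is at least $e^{-2\eta|\varphi|}$, as required.

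\begin{lemma}\label{lemma:iid}
For all $r,s\in\N$ and $\theta>0$, there are $\alpha,C>0$ and a factor of i.i.d.\ $\xi\subseteq\G$ such that $\P[\e\in\xi]\leq\theta$ and, almost surely, for all $n\geq2$ and $g\in\G$, the set $\xi$ satisfies \textup{(L)} and
\[
|\xi\cap B_rF_ng|\leq1+\theta f_n. \tag{U$'$}
\]
\end{lemma}

\begin{proof}
Let $q$ be large in terms of $r$, $s$, and $\theta$, and set
\[
p=1/q,\qquad \eta=p^{3/2},\qquad \alpha=\frac{p}{4|B_{2s}|},\qquad \beta=|B_r|+|B_s|,\qquad \tau=\frac{e\beta p}{\theta}.
\]
Let $y$ be the set of sites at which a uniformly random point of $q^\G$ takes the value $0$. The bad events are the failures of (U$'$) and (L) for $y$ with $g=\e$. Each bad event with index $n$ depends on at most $\beta f_n$ coordinates.

If (U$'$) fails, then $B_rF_n$ contains at least $j=\lfloor\theta f_n\rfloor+2$ points of $y$. Since $j\geq\max\{2,\theta f_n\}$ and $\tau<1$, this has probability at most
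\[
\binom{\beta f_n}{j}p^j\leq\tau^j\leq\tau^{7/4+\theta f_n/8}.
\]
For large $q$ we have $e^{2\eta\beta}\tau^{\theta/8}\leq e^{-3}$. Also $f_ne^{-3f_n}\leq e^{-2f_n}\leq n^{-2}$. So these events contribute at most $\beta\tau^{7/4}$ to the sum in \eqref{eq:LLL}, which is at most $\eta/2$ for large $q$.

Next, $bF_n$ has a subset of at least $f_n/|B_{2s}|$ points with pairwise distances greater than $2s$. These points belong to $\Iso_s(y)$ independently, each with probability $p(1-p)^{|B_s|-1}\geq p/2$. The expected number that do is at least $2\alpha f_n$. By the Chernoff bound, (L) fails for given $n$ and $b$ with probability at most $e^{-\alpha f_n/4}$. For large $q$ we have $2\eta\beta\leq\alpha/8$, so these events contribute at most
\[
|B_r|\sum_{n\,:\,\kappa_n\geq C}\beta f_ne^{-\alpha f_n/8}\leq\frac{16\beta|B_r|}{\alpha}\sum_{n\geq2}n^{-\alpha C/16}.
\]
Having fixed $q$, we choose $C$ so that this is at most $\eta/2$.

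Thus \eqref{eq:LLL} holds, and we let $\xi$ be the zero set of the resulting factor of i.i.d. Its law is invariant, so (U$'$) gives $f_n\P[\e\in\xi]\leq1+\theta f_n$ for all $n$. Hence $\P[\e\in\xi]\leq\theta$.
\end{proof}

\subsection{Arbitrary measured actions}

\begin{proof}[Proof of Lemma~\ref{lemma:markers}]
Apply Lemma~\ref{lemma:iid} to $(r,s,\theta/4)$, obtaining $\alpha'$, $C'$, and $\xi^1$. Then apply it to $(r+s,s,\theta'')$, where $\theta''=\min\{\theta/4,\ \alpha'/(8|B_s|)\}$, obtaining $\alpha''$, $C''$, and $\xi^2$. Put
\[
\alpha=\min\{\alpha'/2,\ \alpha''\},\qquad C=\max\{C',\ C'',\ 16|B_s|/\alpha'\}.
\]
For the Bernoulli shift, the set $E=\{z:\e\in\xi^1(z)\}$ works. So let $I$ be finite, and pick an integer $R\geq1$ with $B_{r+2s}F_n\subseteq B_R$ for all $n\in I$.

For $i\in\{1,2\}$, say that $E\subseteq Z$ is \emphd{$i$-correct at $z$} if $\Vis(z,E)$ satisfies (U$'$) and (L), with the parameters of $\xi^i$, for $g=\e$ and all $n\in I$. This depends only on $E\cap(B_R\cdot z)$. We first imitate $\xi^i$ on $Z$ approximately, by the standard method of randomizing over the classes of a Borel coloring.

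\begin{claim}\label{claim:approx}
Let $i\in\{1,2\}$, let $K\subset\G$ be finite, and let $\delta>0$. There is a Borel set $E\subseteq Z$ with $\nu(B_r\cdot E)\leq\theta|B_r|/3$ such that the set $N$ of points at which $E$ is not $i$-correct satisfies $\nu(K\cdot N)\leq\delta$.
\end{claim}

\begin{proof}
Let $\delta'>0$ be small. Choose a finite set $V\subset\G$ and a Borel map $\phi\colon[0,1]^V\to\{0,1\}$ that agrees with the indicator of the event $\e\in\xi^i$ with probability at least $1-\delta'$. Borel graphs of bounded degree have finite Borel colorings \cite[Prop.~4.6]{KST}, so there is a Borel map $c$ from $Z$ to a finite set that is injective on each set $VB_R\cdot z$. Give every color $j$ an independent uniform label $\omega_j\in[0,1]$, and let
\[
E=\big\{z\in Z:\phi\big((\omega_{c(v\cdot z)})_{v\in V}\big)=1\big\}.
\]
For fixed $z$, the labels seen on $VB_R\cdot z$ are independent. Hence $\P[z\in E]\leq\theta/4+\delta'$ and $\P[z\in N]\leq|B_R|\delta'$. By Fubini's theorem, the expectations of $\nu(B_r\cdot E)$ and $\nu(K\cdot N)$ are at most $|B_r|(\theta/4+\delta')$ and $|K||B_R|\delta'$. For small $\delta'$, Markov's inequality shows that both required bounds hold with positive probability.
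\end{proof}

By Claim~\ref{claim:approx}, for each $j\in\N$ we can choose Borel sets $E^1_j$ and $E^2_j$ with $\nu(B_r\cdot E^i_j)\leq\theta|B_r|/3$ such that
\begin{equation}\label{eq:Nj}
\nu\big(B_{r+(4j+5)R}\cdot N_j\big)\leq2^{-j}\theta/6,
\end{equation}
where $N_j$ is the set of points at which $E^1_j$ is not $1$-correct or $E^2_j$ is not $2$-correct. Define
\[
H(z)=\sup_{j\in\N}\max\{0,\ (4j+5)R-d(z,N_j)\},
\]
with $d(z,N_j)=\infty$ if the orbit of $z$ misses $N_j$. The function $H$ is Borel and $1$-Lipschitz on orbits, so $Z'=\{z:H(z)<\infty\}$ is invariant. It is conull by \eqref{eq:Nj} and the Borel--Cantelli lemma. For $z\in Z'$ and $i\in\{1,2\}$, let
\[
j_1(z)=\Big\lfloor\frac{H(z)}{4R}\Big\rfloor,\qquad j_2(z)=\Big\lfloor\frac{H(z)+2R}{4R}\Big\rfloor,\qquad E^i=\{z\in Z':z\in E^i_{j_i(z)}\}.
\]
We show that the following set works:
\[
E=E^2\cup\big(E^1\setminus B_s\cdot E^2\big).
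\]
Since $E\subseteq E^1_0\cup E^2_0\cup\{z: H(z)>0\}$, \eqref{eq:Nj} yields $\nu(B_r\cdot E)\leq\theta|B_r|$. As $Z'$ is invariant, it remains to check (U) and (L) for $\Vis(z,E)$ with $z\in Z'$ and $g=\e$.

On $B_R\cdot z$, the values of $H$ lie in $[H(z)-R,H(z)+R]$. As a function of $H$, $j_1$ jumps at the even multiples of $2R$, and $j_2$ at the odd ones. The interval $(H(z)-R,H(z)+R]$ contains exactly one multiple of $2R$. So one of $j_1$, $j_2$ is constant on $B_R\cdot z$, and the other takes at most two values there. If $j$ is any of these values, then $H(z)<(4j+5)R$, and hence $z\notin N_j$. We conclude that, within $B_R\cdot z$:
\begin{itemize}
\item each $E^i$ is covered by two sets that are $i$-correct at $z$;
\item for at least one $i$, the set $E^i$ is itself $i$-correct at $z$.
\end{itemize}
The first item gives $|E\cap B_rF_n\cdot z|\leq4(1+\theta f_n/4)$, which is (U).

For (L), let $\kappa_n\geq C$ and $b\in B_r$. Every $s$-isolated point of $E^2$ is $s$-isolated in $E$, so we are done if $E^2$ is $2$-correct at $z$. Otherwise, $E^1$ has at least $\alpha'f_n$ $s$-isolated points in $bF_n\cdot z$. Those outside $B_s\cdot E^2$ are $s$-isolated points of $E$. The number of the others is at most
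\[
|B_s|\,\big|E^2\cap B_{r+s}F_n\cdot z\big|\leq2|B_s|(1+\theta''f_n)\leq\alpha'f_n/2,
\]
where we used $f_n\geq C\log2\geq8|B_s|/\alpha'$. This proves (L).
\end{proof}

\section{Construction of the tiles}\label{sec:tiles}

\subsection{Parameters}

Put $s_0=e_0=0$. For $m=1,2,\ldots$, we make the following choices, in this order.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P:eps} Pick $0<\eps_m\leq1$ such that $\eps_m\leq2^{-m}\min\{\theta_k,\ \alpha_k/|B_{s_k}|\}$ for all $1\leq k<m$.
\item\label{P:rho} Let $\rho_{m,1}=m+2s_{m-1}+e_{m-1}$ and, for $1\leq k<m$,
\[
\rho_{m,k+1}=\rho_{m,k}+5s_{m-1}+2\,\rad\big(|B_{\rho_{m,k}+s_{m-1}}|/\eps_m\big).
\]
Set $r_m=\rho_{m,m}$.
\item\label{P:theta} Set
\[
\theta_m=\frac{2^{-m}\eps_m}{5|B_{3r_m}|},\qquad t_m=\frac4{\theta_m},\qquad u_m=r_m+4s_{m-1}+2\,\rad(t_m),\qquad s_m=10u_m.
\]
\item\label{P:C} Let $\alpha_m$ and $C_m$ be given by Lemma~\ref{lemma:markers} for $(3r_m,s_m,\theta_m)$. Increase $C_m$ so that $C_m\geq2t_m$ and, if $m>1$, $C_m>\kappa_{n_{m-1}}$. Finally, pick $n_m$ with $\kappa_{n_m}\geq C_m$, and $e_m\in\N$ with $F_{n_m}\subseteq B_{e_m}$.
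\end{enumerate}
The sequences $(t_m)$ and $(C_m)$ increase to infinity. We have $u_{m+1}\geq20u_m$, and
\begin{equation}\label{eq:params}
\sum_{l<m}(r_l+s_l)\leq2s_{m-1}\leq r_m,\qquad \sum_{m>k}\eps_m\leq\frac12\min\Big\{\theta_k,\ \frac{\alpha_k}{|B_{s_k}|}\Big\}.
\end{equation}

Let $I_m=\{n:\kappa_n<C_{m+2}\}$. Call a point of $(2\times2)^\G=2^\G\times2^\G$ \emphd{$m$-pure} if its first component is a marker set for $I_m$ with parameters $(3r_m,s_m,\theta_m,\alpha_m,C_m)$. The second component is unrestricted. The $m$-pure points form a closed invariant set $Y_m$, which is nonempty by the Bernoulli case of Lemma~\ref{lemma:markers}. We work with the diagonal action on
\[
\mathbf X=\prod_{k\geq1}(2\times2)^\G\ \supseteq\ Y=\prod_{k\geq1}Y_k .
\]
For $x\in\mathbf X$, we call $x_k$ its \emphd{track $k$}. A \emphd{one} of a track is a site belonging to its first component, and $A_k(x)$ denotes the set of $s_k$-isolated ones of $x_k$.

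\subsection{The pasting maps}

The next lemma lets us choose boundaries that stay away from smaller tiles.

\begin{lemma}\label{lemma:swallow}
Let $P\in\mathbf X$, $m\geq2$, and $\rho\in\N$. There is a set $D$ with $B_\rho\subseteq D\subseteq B_{\rho+s_{m-1}}$ such that, for all $l<m$ and $c\in A_l(P)$, the ball $B_{u_l}c$ is contained in $D$ or disjoint from $D$.
\end{lemma}

\begin{proof}
Start with $D^m=B_\rho$. For $l=m-1,\ldots,1$, form $D^l$ by adding to $D^{l+1}$ every ball $B_{2u_l}c$ with $c\in A_l(P)$ that meets $D^{l+1}$. These balls are pairwise disjoint, so each of them is contained in $D^l$ or disjoint from it. Let $D=D^1$. Since $D^l\subseteq B_{4u_l}D^{l+1}$ and $4\sum_{i<l}u_i\leq u_l$, we have $D\subseteq B_{u_l}D^l$ and $D\subseteq B_{\rho+5u_{m-1}}$. Finally, if $B_{2u_l}c$ misses $D^l$, then $B_{u_l}c$ misses $B_{u_l}D^l\supseteq D$.
\end{proof}

A \emphd{cylinder of order $j$} is a subset of $\mathbf X$ obtained by prescribing tracks $1,\ldots,j$ on $B_j$. Cylinders are clopen and form a countable basis, and we fix an enumeration of them.

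We recursively define continuous equivariant maps $\pi_m\colon\mathbf X\to\mathbf X$, and write
\[
\Pi_m=\pi_1\circ\pi_2\circ\cdots\circ\pi_m .
\]
Let $\pi_1$ be the identity. Step $m\geq2$ has three parts.
\begin{enumerate}[label=(\arabic*)]
\item Consider the cylinders of order less than $m$ that meet $\Pi_{m-1}(Y)$ and have not yet been \emphd{handled}. If there are any, let $U$ be the first one, declare it handled, and choose $Q_m\in Y$ with $\Pi_{m-1}(Q_m)\in U$. Otherwise choose $Q_m\in Y$ arbitrarily. Put $P_m=\Pi_{m-1}(Q_m)$.
\item For each $k<m$, let $D_{m,k}$ be given by Lemma~\ref{lemma:swallow} for $P_m$, $m$, and $\rho_{m,k}$. By \ref{P:rho},
\begin{equation}\label{eq:nested}
D_{m,k}\subseteq B_{r_m},\qquad\text{and}\qquad B_{2s_{m-1}}D_{m,k}\subseteq D_{m,l}\ \text{ for } k<l<m.
\end{equation}
\item Obtain $\pi_m(x)$ from $x$ by setting
\[
\pi_m(x)_k(ga)=(Q_m)_k(g)\qquad\text{for all }a\in A_m(x),\ k<m,\ g\in D_{m,k},
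\]
and leaving all other entries unchanged.
\end{enumerate}
The balls $B_{r_m}a$ with $a\in A_m(x)$ are pairwise disjoint, so $\pi_m$ is well defined. It does not change any track $k\geq m$. The value of $\pi_m(x)_k$ at a site $g$ depends only on $x_k(g)$ and on the restriction of $x_m$ to $B_{r_m+s_m}g$.

\begin{lemma}\label{lemma:copies}
Let $2\leq m\leq M$, $y\in\mathbf X$, $x=\Pi_M(y)$, and $a\in A_m(x)$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:copy} For each $k<m$, track $k$ of $a\cdot x$ agrees with track $k$ of $P_m$ on $D_{m,k}$.
\item\label{it:toast} If $k<l<m$ and $c\in A_l(x)$, then $B_{u_l}c$ is contained in $D_{m,k}a$ or disjoint from it.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v\approx v'$ if $v_k$ and $v'_k$ agree on $D_{m,k}$ for all $k<m$. By \eqref{eq:nested} and the locality just noted, each $\pi_l$ with $l<m$ preserves this relation. Let $v=(\pi_{m+1}\circ\cdots\circ\pi_M)(y)$. Then $v_m=x_m$, so $a\in A_m(v)$ and $a\cdot\pi_m(v)\approx Q_m$. Applying $\Pi_{m-1}$ gives $a\cdot x\approx P_m$, which is \ref{it:copy}.

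For \ref{it:toast}, suppose $B_{u_l}c$ meets $D_{m,k}a$. Then $B_{s_l}ca^{-1}\subseteq D_{m,l}$ by \eqref{eq:nested}, so \ref{it:copy} shows that $ca^{-1}\in A_l(P_m)$. By the choice of $D_{m,k}$, we get $B_{u_l}ca^{-1}\subseteq D_{m,k}$.
\end{proof}

\section{One of two tracks survives}\label{sec:survive}

The following lemma is the core of the proof. Note that its conclusion is uniform in $M$.

\begin{lemma}\label{lemma:survive}
Let $l\geq2$, $C_{l+1}\leq\kappa_n<C_{l+2}$, $M\geq l+1$, and $x\in\Pi_M(Y)$. Then there is $k\in\{l,l+1\}$ such that $A_k(x)\cap bF_n\neq\varnothing$ for every $b\in B_{r_k}$.
\end{lemma}

\begin{proof}
Write $x=\Pi_M(y)$ with $y\in Y$. Let $y^m=y$ for $m\geq M$, and $y^{m-1}=\pi_m(y^m)$ for $2\leq m\leq M$, so that $y^1=x$. Put $A_m=A_m(x)=A_m(y^m)$ for $m\leq M$, and $A_m=\varnothing$ for $m>M$. In all cases, $y^{m-1}$ arises from $y^m$ by overwriting each track $k<m$ on the sets $D_{m,k}a$ with $a\in A_m$. On each such set, the new values come from a $k$-pure point, namely a shift of $(Q_m)_k$.

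Let $h$ be the largest integer with $t_h\leq f_n$. Since $f_n\geq C_{l+1}\log2\geq t_{l+1}$, we have $h\geq l+1$. Set $W=B_{2s_h}F_n$. We treat the levels above $h$ first.

\begin{claim}\label{claim:large}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:two} For each $k\leq h$, the set $W$ can be split into two parts, on each of which $y^h_k$ agrees with a $k$-pure point.
\item\label{it:one} For some $k\in\{l,l+1\}$, the track $y^h_k$ agrees with a single $k$-pure point at all but at most $\sum_{m>h}\eps_mf_n$ sites of $W$.
\end{enumerate}
\end{claim}

\begin{proof}
If $m>h$, then $f_n<t_m$, so $W$ has diameter at most $4s_{m-1}+2\,\rad(t_m)=u_m-r_m$. Hence, for $a\in A_m$,
\begin{equation}\label{eq:halo}
W\cap B_{r_m}a\neq\varnothing\quad\Longrightarrow\quad W\subseteq B_{u_m}a .
\end{equation}
As $2u_m<s_m$, at most one $a\in A_m$ has $W\cap B_{r_m}a\neq\varnothing$.

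Say that a pair $(m,a)$ with $m>h$ and $a\in A_m$ \emphd{cuts track $k$}, where $k\leq h$, if $W$ meets $D_{m,k}a$ but is not contained in it. At most one pair cuts any tracks at all. Indeed, two such pairs $(m,a)$ and $(m',a')$ would have different levels, say $m<m'$. Then $W\subseteq B_{u_m}a$ by \eqref{eq:halo}. By Lemma~\ref{lemma:copies}\ref{it:toast}, this ball is contained in or disjoint from $D_{m',k}a'$ for every $k\leq h$, a contradiction.

Now follow the restriction of track $k\leq h$ to $W$ as we pass from $y$ down to $y^h$. Initially it is the restriction of a $k$-pure point. A step that does not cut track $k$ either leaves it unchanged or replaces all of it by the restriction of another $k$-pure point. So if track $k$ is never cut, then $y^h_k$ agrees with a $k$-pure point on all of $W$. If $(m,a)$ cuts it, then $y^h_k$ agrees with one $k$-pure point on $W\cap D_{m,k}a$ and with one on $W\setminus D_{m,k}a$. This proves \ref{it:two}.

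For \ref{it:one}, we may assume that a pair $(m,a)$ cuts track $l$. If $|W\cap D_{m,l}a|\leq\eps_mf_n$, then $k=l$ works. Otherwise $f_n<t$, where $t=|B_{\rho_{m,l}+s_{m-1}}|/\eps_m$. Thus $W$ has diameter at most $4s_{m-1}+2\,\rad(t)$. Since $W$ meets $B_{\rho_{m,l}+s_{m-1}}a$ and $l+1\leq h<m$, \ref{P:rho} gives
\[
W\subseteq B_{\rho_{m,l+1}}a\subseteq D_{m,l+1}a .
\]
So track $l+1$ is never cut, and $k=l+1$ works.
\end{proof}

The remaining levels have a negligible effect.

\begin{claim}\label{claim:small}
If $l\leq k\leq h$, then $x_k$ and $y^h_k$ differ on at most $\sum_{k<m\leq h}\eps_mf_n$ sites of $B_{2s_k}F_n$.
\end{claim}

\begin{proof}
We use downward induction on $k$. For $k=h$ we have $x_h=y^h_h$. Now let $k<h$. The two tracks can differ only on the sets $B_{r_m}A_m$ with $k<m\leq h$. It therefore suffices to show that, for each such $m$,
\begin{equation}\label{eq:negligible}
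|B_{r_m}A_m\cap B_{2s_{m-1}}F_n|\leq\eps_mf_n .
\end{equation}
By \eqref{eq:params}, only the points of $A_m$ in $B_{2r_m}F_n$ contribute to the left-hand side, and $B_{2r_m}F_n\subseteq B_{2s_m}F_n\subseteq W$. We have $n\in I_m$ and $f_n\geq t_m=4/\theta_m$. So, by (U), an $m$-pure point has at most $2\theta_mf_n$ ones in $B_{2r_m}F_n$. By Claim~\ref{claim:large}\ref{it:two}, $y^h_m$ has at most $4\theta_mf_n$ ones there. By the inductive hypothesis for $m$ and \eqref{eq:params}, $x_m$ has at most $5\theta_mf_n$. Since $5\theta_m|B_{r_m}|\leq\eps_m$, \eqref{eq:negligible} follows.
\end{proof}

Take $k\in\{l,l+1\}$ from Claim~\ref{claim:large}\ref{it:one}. By the two claims and \eqref{eq:params}, there is a $k$-pure point $v$ that differs from $x_k$ on at most $\alpha_kf_n/(2|B_{s_k}|)$ sites of $B_{2s_k}F_n$. Let $b\in B_{r_k}$. As $C_k\leq\kappa_n<C_{k+2}$, condition (L) shows that $v$ has at least $\alpha_kf_n$ $s_k$-isolated ones in $bF_n$. The $s_k$-balls around them lie in $B_{2s_k}F_n$, and each site of disagreement lies in at most $|B_{s_k}|$ of these balls. Hence at least half of these ones belong to $A_k(x)$.
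\end{proof}

\section{Finishing the proof of Theorem~\ref{theo:main}}\label{sec:finish}

Define a zero-dimensional metrizable flow by
\[
X'=\bigcap_{N\geq1}\overline{\bigcup_{M\geq N}\Pi_M(Y)}\ \subseteq\ \mathbf X .
\]
We verify properties \ref{it:synd}--\ref{it:univ} for $X'$, and then pass to a free extension.

\subsection{Syndeticity}

Let $U$ be a cylinder that meets $X'$. Then $U$ meets $\Pi_M(Y)$ for infinitely many $M$. Only finitely many cylinders precede $U$, so $U$ is handled at some step $m_0\geq 2$.

For $m\geq2$, let $K_m$ be the set of all $x\in\mathbf X$ that agree with $P_m$ on $B_{\rho_{m,1}}$ in every track $k<m$. We claim that for each $m\geq m_0$,
\begin{equation}\label{eq:cores}
b_m\cdot K_m\subseteq U\quad\text{for some } b_m\in B_{r_m}.
\end{equation}
For $m=m_0$ we can take $b_m=\e$, because $U$ has order less than $m_0\leq\rho_{m_0,1}$. Suppose $b_m$ is given. Since $C_m\leq\kappa_{n_m}<C_{m+1}$, condition (L) provides a point $a\in F_{n_m}$ that lies in $A_m(Q_{m+1})=A_m(P_{m+1})$. By Lemma~\ref{lemma:copies}\ref{it:copy}, $a\cdot P_{m+1}\in K_m$. Moreover, $B_{\rho_{m,1}}a\subseteq B_{r_m+e_m}\subseteq B_{\rho_{m+1,1}}$, so $a\cdot K_{m+1}\subseteq K_m$. Thus $b_{m+1}=b_ma\in B_{r_{m+1}}$ works, and \eqref{eq:cores} is proved.

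Now let $\kappa_n\geq C_{m_0+1}$, and pick $l\geq m_0$ with $C_{l+1}\leq\kappa_n<C_{l+2}$. Take any $M\geq l+1$ and $x\in\Pi_M(Y)$. Lemma~\ref{lemma:survive} yields $k\in\{l,l+1\}$ and $a\in A_k(x)\cap b_k^{-1}F_n$. By Lemma~\ref{lemma:copies}\ref{it:copy}, $a\cdot x\in K_k$. Therefore $(b_ka)\cdot x\in U$, where $b_ka\in F_n$. This shows that the closed set $F_n^{-1}\cdot U$ contains $\Pi_M(Y)$ for all $M\geq l+1$, and hence it contains $X'$.

So $X'$ satisfies \ref{it:synd}. As $\sup_n\kappa_n=\infty$, it follows that $X'$ is minimal.

\subsection{Models}

Let $(Z,\nu)$ be a free measured action. Assume that it is the Bernoulli shift, or that $\kappa_n\to\infty$, in which case every $I_m$ is finite. For each $m$, apply Lemma~\ref{lemma:markers} with the parameters from \ref{P:C} and the set $I_m$. This gives a Borel set $E_m\subseteq Z$ with $\nu(B_{3r_m}\cdot E_m)\leq2^{-m}$. Choose Borel sets $G_m\subseteq Z$ so that any two distinct points are separated by infinitely many of them. Define an equivariant Borel map $y\colon Z\to\mathbf X$ by
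\[
y(z)_m=\big(\Vis(z,E_m),\ \Vis(z,G_m)\big).
\]
Let $Z'$ be the set of all $z$ such that $y(z)\in Y$ and, for each $g\in\G$, we have $g\cdot z\notin B_{2r_m}\cdot E_m$ for all large $m$. This set is Borel and invariant. It is conull by the Borel--Cantelli lemma, since $g^{-1}B_{2r_m}\subseteq B_{3r_m}$ for large $m$.

Fix $z\in Z'$. There is $m_z\geq 1$ such that, for $m>m_z$, the track $y(z)_m$ has no ones in $B_{2r_m}$. For these $m$, the points $\pi_m(y(z))$ and $y(z)$ agree on $B_{r_m}$ in all tracks. By \eqref{eq:params}, the values of $\Pi_{m-1}(v)$ at $\e$ depend only on the restriction of $v$ to $B_{r_m}$. Hence $\Pi_m(y(z))$ and $\Pi_{m-1}(y(z))$ agree at $\e$ in all tracks. By equivariance, the limit
\[
\iota(z)=\lim_{m\to\infty}\Pi_m(y(z))\in X'
\]
exists, and $\iota\colon Z'\to X'$ is Borel and equivariant. For $k\geq m_z$, we have
\[
\iota(z)_k(\e)=\Pi_k(y(z))_k(\e)=y(z)_k(\e).
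\]
Thus $\iota(z)$ records, for all large $k$, whether $z\in G_k$. So $\iota$ is injective, and $X'$ satisfies \ref{it:bern} and \ref{it:univ}.

\subsection{Freeness}

As $X'$ models the Bernoulli shift, it contains a free orbit. By minimality, the $G_\delta$ set $X_0=\Free(X')$ is dense. Every free continuous action on a zero-dimensional Polish space has a continuous equivariant map to a free subflow of $(3^\G)^\N$; this is shown in the proof of \cite[Prop.~3.1]{BF}. Let $\psi\colon X_0\to L$ be such a map, and let $X\subseteq X'\times L$ be the closure of its graph. Then $X$ is a free zero-dimensional metrizable flow.

An injective equivariant map from a free action to $X'$ takes values in $X_0$, so it can be composed with $x\mapsto(x,\psi(x))$. Hence $X$ satisfies \ref{it:bern} and \ref{it:univ}.

For \ref{it:synd}, let $U\subseteq X$ be nonempty and clopen. There is a nonempty open set $V\subseteq X'$ with $V\cap X_0=\{x\in X_0:(x,\psi(x))\in U\}$. If $V$ is $F_n$-syndetic in $X'$, then the closed set $F_n^{-1}\cdot U$ contains the graph of $\psi$, so it equals $X$. Thus $X$ satisfies \ref{it:synd}. In particular, $X$ is minimal and infinite, so it has no isolated points and is a Cantor space. This completes the proof of Theorem~\ref{theo:main}.\qed

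\section{Subshifts and uncountable families}\label{sec:families}

\begin{proof}[Proof of Corollary~\ref{corl:thin}]
Let $N_i(k)$ be the number of sets of size $k$ in $\F_i$, where $i\geq1$. Choose $k_i\geq i$ so that $N_i(k)\leq e^{k/i}$ for $k\geq k_i$. Let $\F$ be the union of the families $\{F\in\F_i:|F|\geq k_i\}$. It omits only finitely many members of each $\F_i$. For every $j$, it has at most $\sum_{i<j}N_i(k)+ke^{k/j}$ members of size $k$, so it is thin. Adding one set of each size, we may assume it is infinite. List it as $(F_n)_{n\geq2}$ in order of nondecreasing size. Thinness gives $\log n=o(|F_n|)$, and Theorem~\ref{theo:main} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:subshift}]
Property \ref{it:synd} holds if and only if the flow is $\{F_n:n\in J\}$-minimal for every index set $J$ with $\sup_{n\in J}|F_n|/\log n=\infty$. Let $X$ be given by Theorem~\ref{theo:main}. By a theorem of Seward and Tucker-Drob \cite{STD}, there is an equivariant Borel map from $X$ to a free subflow $L\subset2^\G$. By \cite[Lem.~8.2]{BF}, the existence of such a map implies that $L$ has a subflow that is $\F$-minimal for every family $\F$ for which $X$ is $\F$-minimal. This subflow is as required.
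\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:dim}]
We may assume $\mathcal S\neq\varnothing$. Since $\mathcal S$ has dimension zero, for each $j\geq1$ there is a set $\mathcal C_j$ of injective finite words, containing a prefix of every $S\in\mathcal S$, with
\[
\sum_{w\in\mathcal C_j}e^{-|w|/j}\leq2^{-j-1}.
\]
Give each pair $(j,w)$ with $w\in\mathcal C_j$ the weight $e^{-|w|/j}$, and list these pairs as $(j_n,w_n)_{n\geq2}$ in order of nonincreasing weight. The total weight is at most $1/2$, so the pair with index $n$ has weight at most $1/(2n-2)\leq1/n$. Hence the set $F_n$ of letters of $w_n$ satisfies $|F_n|\geq j_n\log n$.

For every $C$, each $S\in\mathcal S$ therefore contains a set $F_n$ with $|F_n|\geq C\log n$. So the flows from Theorem~\ref{theo:main} and Corollary~\ref{corl:subshift} are $S$-minimal for all $S\in\mathcal S$.

If $\mathcal S$ is an increasing union of nonempty compact sets $\mathcal S_j$, we only require $\mathcal C_j$ to cover $\mathcal S_j$, and we can take it finite. The argument above still applies, and now $j_n\to\infty$. So Theorem~\ref{theo:main}\ref{it:univ} gives measure-universality.
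\end{proof}

\section{Subgroups, disjoint flows, and complete sections}

\begin{proof}[Proof of Corollary~\ref{corl:subgroups}]
Apply Corollary~\ref{corl:thin} to the following countably many thin families: the finite subgroups of each $\Lambda_i$; an infinite thin family of subsets of each infinite finitely generated subgroup; and an infinite thin family of subsets of each exceptional locally finite subgroup. Every infinite subgroup of $\G$ contains infinitely many members of one of these families, so it acts minimally.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:disjoint}]
For a nonempty open subset $U$ of one of the given flows, let $\F(U)$ be the family of finite sets contained in $\Vis(x,U)$ for some $x\in U$. In the absence of wandering points, $\F(U)$ is unbounded \cite[Lem.~9.2]{BF}. A minimal flow is disjoint from a given flow if and only if it is $\F(U)$-minimal for all nonempty open subsets $U$ of the latter \cite[Prop.~9.1]{BF}. Since $\F(U)$ increases with $U$, it is enough to let $U$ range over countable bases. Now apply Corollary~\ref{corl:thin} to an infinite thin subfamily of each $\F(U)$.
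\end{proof}

\begin{proof}[Proof of Corollary~\ref{corl:sections}]
We follow the category argument of \cite[\S10]{BF}. Let $X\subset2^\G$ be given by Corollary~\ref{corl:subshift} for the sequence $(F_n^{-1})$. Countably many shifts of $T\cap X$ cover $X$, so $T\cap X$ is comeager in some nonempty open set $U\subseteq X$. There is $N$ such that $F_n\cdot U=X$ for all $n\geq N$. Therefore $X\cap\bigcap_{n\geq N}F_n\cdot T$ is comeager in $X$, and so is the intersection of all its shifts. The orbit of any point in that intersection is as desired.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}: Optimality}\label{sec:sharp}

For a finite set $V$ and an integer $q\geq2$, let $\mathcal G(V,q)$ be the family of subsets of $V$ that omit at most $|V|/q$ elements. Its members have size at least $|V|/2$, and
\[
|\mathcal G(V,q)|\leq e^{\mathsf h(q)|V|},\qquad\text{where}\quad \mathsf h(q)=\tfrac1q\log q+\big(1-\tfrac1q\big)\log\tfrac q{q-1}\xrightarrow[q\to\infty]{}0 .
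\]

\begin{proof}[Proof of \ref{it:sizes}]
Choose $K>0$ and indices $n_1\geq4$, $n_{j+1}\geq2n_j$ with $k_{n_j}\leq K\log n_j$. Pick $q$ with $4K\mathsf h(q)\leq1$, and sets $V_j\subset\G$ of size $2k_{n_j}$. Then $|\mathcal G(V_j,q)|\leq\sqrt{n_j}\leq n_j/2$. Hence we can choose the sets $F_n$ so that every member of $\mathcal G(V_j,q)$ contains some $F_n$ with $n_j/2<n\leq n_j$.

An infinite flow has $q$ pairwise disjoint nonempty open sets. Fix any point $x$. For each $j$, one of these open sets, say $U$, satisfies $|\Vis(x,U)\cap V_j|\leq|V_j|/q$. Then $V_j\setminus\Vis(x,U)$ contains some $F_n$ with $n_j/2<n\leq n_j$, and $U$ is not $F_n$-syndetic. The same set $U$ occurs for infinitely many $j$.
\end{proof}

\begin{proof}[Proof of \ref{it:posdim}]
Choose $q\geq 2$ with $(\log q)/(q-1)\leq\eps$, a set $T\subset\G$ of size $q$, and pairwise disjoint translates $Tg_1,Tg_2,\ldots$. Fix an ordering of each translate. Let $\mathcal S$ consist of the sequences that list, in order, all but one element of $Tg_1$, then all but one element of $Tg_2$, and so on. This set is compact and has $q^j$ prefixes of length $(q-1)j$. So its dimension is at most $\eps$.

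A free flow has a nonempty open set $U$ whose translates $t^{-1}\cdot U$, $t\in T$, are pairwise disjoint. For any point $x$, the set $\Vis(x,U)$ contains at most one element of each $Tg_j$. Thus $(S\cdot x)\cap U=\varnothing$ for some $S\in\mathcal S$.
\end{proof}

\begin{proof}[Proof of \ref{it:odom}]
Let $(q_j)_{j\geq1}$ take every integer value $q\geq2$ infinitely often. Choose finite sets $V_j\subset2^j\Z$, and let $(F_n)_{n\geq2}$ list the families $\mathcal G(V_1,q_1),\mathcal G(V_2,q_2),\ldots$ one after another. If the sizes $|V_j|$ grow fast enough, then each index $n$ in the $j$-th block satisfies $n\leq e^{2\mathsf h(q_j)|V_j|}$. Hence $|F_n|\geq(\log n)/(4\mathsf h(q_j))$ for these $n$.

Suppose a flow $X$ satisfies \ref{it:synd} and models the odometer $(Z,\nu)$. As $X$ has at least two points, some nonempty open set $U\subseteq X$ has a preimage $A\subseteq Z$ with $\nu(A)\leq1/2$. Let $C$ be the constant for $U$, and fix $q$ with $4C\mathsf h(q)\leq1$. If $q_j=q$, then $U$ is $F$-syndetic for all $F\in\mathcal G(V_j,q)$. Consequently, $|\Vis(z,A)\cap V_j|>|V_j|/q$ for almost every $z$. Integrating over $Z\setminus A$, we find $v_j\in V_j$ with
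\[
\nu\big(\{z\notin A:v_j\cdot z\in A\}\big)\geq\frac1{2q}.
\]
This holds for infinitely many $j$. But $v_j\to0$ in the dyadic integers, and translation is continuous on $L^1(Z,\nu)$, so the left-hand side tends to $0$. This is a contradiction.
\end{proof}

\end{document}
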